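\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tod}{\overset{\rm d}\to}
\newcommand{\inp}{\overset{\rm p}\to}

\title{Sharp Conditions for Diffusion and Jump Approximations\\ of Self-Excited Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the rescaled intensity of a nearly critical multivariate marked Hawkes point measure with short memory converges in the Skorokhod space. The mean matrix may be reducible and the marks may be heavy-tailed. The limit is a linear image of a multi-type continuous-state branching process with immigration, possibly with jumps. A non-degenerate diffusion approximation holds if and only if the initial state is in equilibrium and a Poisson shot noise built from the kernel obeys a uniform law of large numbers. When the total variation of the kernel has a bounded moment of some positive order, this law reduces to a weak second moment condition on the height of the kernel. For a single irreducible critical system, short memory and finite variance are shown to be necessary as well. For limits with jumps, the same criterion characterizes the joint convergence of the intensity and the reproductive value.
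\end{abstract}

\noindent\emph{MSC2020:} Primary 60F17, 60G55; secondary 60J80.\\
\emph{Keywords:} marked Hawkes point measure, scaling limit, continuous-state branching process, shot noise, state space collapse.

\section{Introduction}

Let $\cH=\{1,\dots,d\}$ and $\cD=\cH\cup\{I\}$. We study a system in which events of type $i\in\cH$, with marks in a measurable space $\U$, arrive according to a point measure $N_i(dt,du)$ with intensity $\Lambda_i(t-)\,dt\,\nu_i(du)$, where
\begin{equation}\label{model}
\Lambda_i(t)=\mu_i(t)+\sum_{j\in\cD}\int_0^t\!\int_\U\phi_i(t-s,u)N_j(ds,du),\qquad i\in\cH .
\end{equation}
The immigrants $N_I$ form a Poisson random measure with mark law $\nu_I$. This is the multivariate marked Hawkes point measure with immigration of Xu \cite{Xu}. Put $\phi_{ij}(t)=\int\phi_i(t,u)\nu_j(du)$. The system is critical when the mean matrix $(\|\phi_{ij}\|_{L^1})_{i,j\in\cH}$ has spectral radius one.

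Jaisson and Rosenbaum \cite{JR} proved that the rescaled intensity of a nearly critical unmarked Hawkes process converges to a Feller diffusion. A class of positive mean matrices was treated in \cite{EFR}, and a limit with jumps was obtained for exponential kernels in \cite{HX22}. The main theorem of \cite{Xu}, Theorem~3.6 there, gives the convergence of $\Lambda^{(n)}(n\cdot)/n$ to a branching diffusion for general marks. It has three restrictions: the mean matrix tends to the identity; the total variation and the first moment of $\phi(\cdot,u)$ have bounded moments of some order larger than two (hypothesis (H1)); and the resolvents are uniformly bounded (hypothesis (H2)).

Later work has mostly concerned unmarked processes. Horst and Xu \cite{HX24} studied the critical univariate case. Coutin, Massat and R\'eveillac \cite{CMR} obtained rates in the uniform norm for univariate differentiable kernels of bounded variation. General mean matrices and long memory are allowed in \cite{Xu24,WXZ}, whose limit theorems are for counts and integrated intensities. Heavy-tailed marks are considered in \cite{Ta}, in a different regime that leads to stable fluctuations. For the Skorokhod convergence of the intensity itself, we know only of sufficient conditions.

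This paper gives a necessary and sufficient condition and removes the three restrictions.
\begin{itemize}
\item Without any regularity of the kernel, the reproductive value of the system converges to a multi-type continuous-state branching process with immigration (CBI-process), which may jump (Theorem~\ref{T1}). With type-dependent scales, every mean matrix of spectral radius one is covered (Example~\ref{ExJ}).
\item The intensity follows the reproductive value uniformly if and only if it starts in equilibrium and a \emph{Poisson} shot noise satisfies a uniform law of large numbers (Theorem~\ref{T2}). This is our main result. For continuous limits it characterizes the diffusion approximation.
\item In the scaling of \cite{Xu}, suppose that the total variation has a bounded moment of any positive order. The law of large numbers then amounts to $n^2\nu_j^{(n)}(\sup_{t\le nT}|\phi(t,u)|>\epsilon n)\to0$ and its analogue for immigrants (Corollary~\ref{Cor}).
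\item For a single irreducible critical system, the remaining assumptions are necessary too (Theorem~\ref{T4}).
\end{itemize}
The criterion can fail for a bounded smooth kernel with all exponential moments (Example~\ref{ExS}).

Theorem~\ref{T1} is a counterpart of the limit theorems of Kawazu and Watanabe \cite{KW} for Galton--Watson processes and of Sagitov \cite{Sa} for general branching processes. The reproductive value is a version of Nerman's martingale \cite{Ne}. Recovering the state from such a slow variable is the idea of state space collapse \cite{Br}. We carry it out with a B\'ezout identity in the Wiener algebra, in place of resolvent estimates. The Hawkes noise is compared with Poisson noise by a convex ordering argument of the kind found in \cite{ABP,KMP}. Necessity is proved by inserting one event and by concentration of measure.

\smallskip
\textbf{\textit{Organization of this paper.}} Section~2 sets up the model. Section~3 contains the limit theorems and examples, and Section~4 their proofs. Four lemmas on Poisson integrals are proved in the Appendix.

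\smallskip
\textbf{\textit{Notation.}} For a vector or matrix, $|\cdot|$ is the sum of the absolute values of the entries, and inequalities are entrywise. For a function $h$ on $\R_+$ let $\bar h(t)=\int_t^\infty h(s)ds$ and $\|h\|_t=\sup_{s\le t}|h(s)|$, and let $\|h\|_{\rm TV}$ be its total variation. Functions vanish at negative times, and $*$ denotes convolution on $\R_+$. The space $\mathbf D([0,\infty),\R^q)$ carries the $J_1$-topology. Limits are taken as $n\to\infty$. Constants $C$ do not depend on $n$.

\section{Preliminaries}

\subsection{Poisson representation}

The $n$-th system has parameters $\mu^{(n)},\phi^{(n)},\nu^{(n)}_j$ and immigration rate $\theta_I$. The $\R_+^d$-valued functions $\mu^{(n)}$ and $\phi^{(n)}(\cdot,u)$ are deterministic, c\`adl\`ag and integrable, and $\phi^{(n)}_{ij}\in L^1(\R_+)$ for $i\in\cH$, $j\in\cD$. Choose scales $\theta_1,\dots,\theta_d>0$, put $\Theta={\rm diag}(\theta_1,\dots,\theta_d)$, and define
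\[
\lambda=\Theta^{-1}\Lambda^{(n)},\quad g=\Theta^{-1}\mu^{(n)},\quad f=\Theta^{-1}\phi^{(n)},\quad m(u)=\bar f(0,u),\quad \pi_j=\theta_j\nu_j^{(n)}\quad(j\in\cD).
\]
All these objects, including the $\theta_j$, depend on $n$. The \emph{standard scaling} of \cite{Xu} is $\theta_1=\dots=\theta_d=n$, $\theta_I=1$.

Set $\lambda_I\equiv1$. We realize the system as the solution of
\begin{equation}\label{sde}
\lambda(t)=g(t)+\sum_{j\in\cD}\int_0^t\!\int_\U\!\int_0^{\lambda_j(s-)}f(t-s,u)N_{0,j}(ds,du,dz),
\end{equation}
where the $N_{0,j}$ are independent Poisson random measures with intensities $ds\,\pi_j(du)\,dz$. Thus $N_j$ consists of the points of $N_{0,j}$ with $z\le\lambda_j(s-)$.

Let $k_n(t)$ be the matrix with columns $\int f(t,u)\pi_j(du)$, $j\in\cH$, and put
\[
k_{n,I}(t)=\int_\U f(t,u)\pi_I(du),\qquad K_n=\bar k_n(0),\qquad a_n=n\bar k_{n,I}(0).
\]
Equation \eqref{sde} is solved event by event. Since the resolvent of $k_n$ is locally integrable, so is $\E[\lambda]$, and there is no explosion. Adding a point to one of the $N_{0,j}$ can only increase $\lambda$.

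For a kernel $h(t,u)$ and a predictable process $\rho\ge0$, write
\[
S^\rho_j(h,t)=\int_0^t\!\int_\U\!\int_0^{\rho(s)}h(t-s,u)\tilde N_{0,j}(ds,du,dz),\qquad
\cE(h,t)=\sum_{j\in\cD}S_j^{\lambda_j(\cdot-)}(h,t),
\]
where $\tilde N_{0,j}$ is the compensated measure. Note that $S_j^1(h)$ is an ordinary centered Poisson shot noise.

The excitation not yet released at time $t$ is
\[
Q(t)=\bar g(t)+\sum_{j\in\cD}\int_0^t\!\int_\U\bar f(t-s,u)N_j(ds,du).
\]
Compensating the point measures gives the first two identities below. Integrating \eqref{sde} over $[0,t]$ gives the third:
\begin{align}
\lambda&=g+k_n*\lambda+k_{n,I}*1+\cE(f),\label{e1}\\
Q&=\bar g+\bar k_n*\lambda+\bar k_{n,I}*1+\cE(\bar f),\label{e2}\\
Q(t)&=\bar g(0)+\int_0^t\big((K_n-\mathbf I)\lambda(s)+a_n/n\big)ds+\cE(m,t).\label{e3}
\end{align}

\subsection{Critical matrices and the reproductive value}\label{SecK}

Let $k\in L^1(\R_+;\R_+^{d\times d})$ with $\Sigma=\int_0^\infty tk(t)dt$ finite, and suppose that $K=\bar k(0)$ has spectral radius one. Say that $j$ \emph{leads to} $i$ if $(K^l)_{ij}>0$ for some $l\ge0$. Let $\mathcal C_1,\dots,\mathcal C_r$ be the \emph{critical classes}, that is, the communicating classes on which $K$ has spectral radius one. We call $k$ \emph{admissible} if no critical class leads to another. This holds if $K=\mathbf I$ or if $K$ is irreducible.

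For admissible $k$, Perron--Frobenius theory gives the following facts; see \cite{Sch}. The powers of $K$ are bounded. The right eigenspace for the eigenvalue one is spanned by the columns of a matrix $V\in\R_+^{d\times r}$, with $V_{ic}>0$ exactly when $\mathcal C_c$ leads to $i$. The left eigenspace is spanned by the rows of a matrix $L\in\R_+^{r\times d}$, with $L_{cj}>0$ exactly when $j$ leads to $\mathcal C_c$.

Since $\Sigma$ and $K$ have the same zero entries, $LV$ and $L\Sigma V$ are diagonal with positive diagonal. We normalize $L$ so that
\[
KV=V,\qquad LK=L,\qquad L\Sigma V=\mathbf I .
\]
The \emph{reproductive value} is $Y=LQ$. The rescaled processes are
\[
Z^{(n)}(t)=\lambda(nt),\qquad X^{(n)}(t)=Y(nt),\qquad A^{(n)}(t)=\int_0^tZ^{(n)}(s)ds .
\]

\section{Limit theorems for self-excited dynamical systems}

\subsection{Asymptotic assumptions}

The first condition expresses short memory and near criticality.

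\begin{condition}\label{CA}
There are an admissible $k$, a matrix $B$ and a vector $a$ such that
\[
\int_0^\infty(1+t\wedge n)\big(|k_n(t)-k(t)|+|k_{n,I}(t)|\big)dt\to0,\qquad B_n:=nL(K_n-\mathbf I)\to B,\qquad a_n\to a .
\]
\end{condition}

It implies that for each $T>0$,
\begin{equation}\label{short}
\int_0^{nT}\big(|\bar k_n-\bar k|+|\bar k_{n,I}|\big)dt\to0,\qquad
\lim_{H\to\infty}\limsup_n\int_H^{nT}\big(|\bar k_n|+|\bar k_{n,I}|\big)dt=0 .
\end{equation}
The second is the classical condition for attraction to an infinitely divisible law with finite mean.

\begin{condition}\label{CB}
For each $j\in\cD$ there are a matrix $\Gamma_j$ and a measure $\Pi_j$ on $\R_+^d\setminus\{0\}$ with $\int(|y|\wedge|y|^2)\Pi_j(dy)<\infty$ such that
\[
n\int h(m)\,d\pi_j\to\int h\,d\Pi_j,\qquad
\lim_{\epsilon\to0}\limsup_n\Big|n\int_{\{|m|\le\epsilon\}}mm^\top d\pi_j-\Gamma_j\Big|=0,
\]
for every continuous $h$ of at most linear growth that vanishes near $0$.
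\end{condition}

It implies that, for any measurable sets $\mathbb B_n\subset\U$,
\begin{equation}\label{marks}
n\int(|m|\wedge|m|^2)d\pi_j\le C,\qquad\text{and}\qquad
n\pi_j(\mathbb B_n)\to0\ \Longrightarrow\ n\int_{\mathbb B_n}|m|\,d\pi_j\to0 .
\end{equation}

\begin{condition}\label{CC}
The vectors $\bar g(0)$ are bounded, $L\bar g(0)\to x_0$, and $\bar g(n\epsilon)\to0$ for every $\epsilon>0$.
\end{condition}

Let $b_j$ be the $j$-th column of $B$ for $j\in\cH$, and let $b_I=La$. For $j\in\cD$ and $z\in\R_+^r$ define
\[
\varphi_j(z)=-\langle z,b_j\rangle+\tfrac12\langle z,L\Gamma_jL^\top z\rangle+\int\big(e^{-\langle z,Ly\rangle}-1+\langle z,Ly\rangle\big)\Pi_j(dy).
\]
Let $X$ be the $r$-type CBI-process started at $x_0$ whose transition law is given by
\begin{equation}\label{cbi}
\E_x\big[e^{-\langle z,X(t)\rangle}\big]=\exp\Big\{-\langle x,v(t)\rangle+\int_0^t\varphi_I(v(s))ds\Big\},\quad v'=-V^\top(\varphi_j(v))_{j\in\cH},\quad v(0)=z .
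\end{equation}
Its existence is checked in Section~\ref{PT1}. If all $\Pi_j$ vanish, it is the diffusion
\begin{equation}\label{diff}
dX_c=(La+BVX)_c\,dt+\Big(X_c\sum_{j\in\cH}V_{jc}(L\Gamma_jL^\top)_{cc}\Big)^{1/2}dW_c,\qquad c=1,\dots,r,
\end{equation}
where $W$ is a standard Brownian motion.

We call the limit \emph{non-degenerate} if no component of $VX$ is almost surely identically zero. This holds, for example, if $V(x_0+La)$ has positive entries.

\subsection{Asymptotic analysis in intuition}

By \eqref{e3}, $Y$ moves only on the time scale $n$, and \eqref{e2} suggests that $\lambda\approx VY$. An event with mark $u$ raises $Y$ by $x=Lm(u)$. The constant function $Vx$ solves $y=\bar kVx+k*y$. So the mean intensity would follow the jump of $Y$ at once if the event had kernel $\bar kVx$. The deviations from this equilibrium shape are
\[
f^\circ(t,u)=f(t,u)-\bar k(t)VLm(u),\qquad g^\circ(t)=g(t)-\bar k(t)VL\bar g(0).
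\]
Our results involve the following properties, each required for all $j\in\cD$ and $T,\epsilon>0$:
\begin{align}
&\|g^\circ\|_{nT}\to0,\tag{I}\\
&\|S_j^1(f^\circ)\|_{nT}\inp0,\tag{U}\\
&n\pi_j\big(u:\|f^\circ(\cdot,u)\|_{nT}>\epsilon\big)\to0,\tag{J}\\
&\int_\U\int_0^{nT}|f|\one_{\{|f|>\epsilon\}}\,dt\,d\pi_j\to0.\tag{P}
\end{align}
None of them involves the self-excited dynamics.

\subsection{Weak convergence of rescaled intensity processes}

\begin{theorem}\label{T1}
Assume Conditions~\ref{CA}--\ref{CC}.
\begin{enumerate}
\item[(1)] We have $(X^{(n)},A^{(n)})\tod(X,\int_0^\cdot VX(s)ds)$ in $\mathbf D([0,\infty),\R^{r+d})$.
\item[(2)] Suppose also that {\rm(P)} holds, that $\sup_n\|g\|_\infty<\infty$, and that $\sup_{t\ge n\epsilon}|g(t)|\to0$ for each $\epsilon>0$. Then $\E|Z^{(n)}(t)-VX^{(n)}(t)|\to0$ for every $t>0$. In particular, the finite-dimensional distributions of $Z^{(n)}$ on $(0,\infty)$ converge to those of $VX$.
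\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Assume Conditions~\ref{CA}--\ref{CC}, and consider the statements:
\begin{enumerate}
\item[(a)] $(Z^{(n)},X^{(n)})\tod(VX,X)$ in $\mathbf D([0,\infty),\R^{d+r})$;
\item[(b)] $\|Z^{(n)}-VX^{(n)}\|_T\inp0$ for every $T>0$;
\item[(c)] {\rm(I)} and {\rm(U)} hold.
\end{enumerate}
Then {\rm(c)}$\Rightarrow${\rm(b)}$\Leftrightarrow${\rm(a)}, and all three are equivalent if the limit is non-degenerate. If $X$ is continuous, {\rm(a)} holds if and only if $Z^{(n)}$ alone converges weakly in $\mathbf D([0,\infty),\R^d)$.
\end{theorem}

Under a polynomial bound on the variation of the kernel, (U) becomes explicit.

\begin{theorem}\label{T3}
Assume Conditions~\ref{CA} and \ref{CB}. Then {\rm(U)} implies {\rm(J)}. The two are equivalent if there is $\gamma\in(0,1)$ such that for all $j\in\cD$ and large $n$,
\begin{equation}\label{reg}
\theta_j\le n^{1/\gamma},\qquad n\pi_j\big(\|f\|_{\rm TV}>n^{1/\gamma}\big)\to0,\qquad \int_{\{\|f\|_\infty>n^{-\gamma}\}}|m|\,d\pi_j\le n^{-\gamma}.
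\end{equation}
If all $\Pi_j$ vanish, then $f^\circ$ may be replaced by $f$ in {\rm(U)} and {\rm(J)}, whether or not \eqref{reg} holds.
\end{theorem}

\begin{corollary}\label{Cor}
In the standard scaling, assume Conditions~\ref{CA}, \ref{CC} and {\rm(I)}, and put $\xi=\int_0^\infty\phi^{(n)}(t,\cdot)dt$. Suppose that:
\begin{itemize}
\item $|\xi|^2$ is uniformly integrable under $\nu_j^{(n)}$ and $\int\xi\xi^\top d\nu_j^{(n)}\to\Gamma_j$ for $j\in\cH$;
\item $|\xi|$ is uniformly integrable under $\nu_I^{(n)}$;
\item $\sup_n\int\|\phi^{(n)}\|_{\rm TV}^\kappa\,d\nu_j^{(n)}<\infty$ for some $\kappa>0$ and all $j\in\cD$.
\end{itemize}
Let $X$ solve \eqref{diff}. Then $\Lambda^{(n)}(n\cdot)/n\tod VX$ in $\mathbf D([0,\infty),\R^d)$ if, for all $T,\epsilon>0$,
\begin{equation}\label{height}
n^2\sum_{j\in\cH}\nu^{(n)}_j\big(\|\phi^{(n)}\|_{nT}>\epsilon n\big)+n\,\nu_I^{(n)}\big(\|\phi^{(n)}\|_{nT}>\epsilon n\big)\to0 .
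\end{equation}
If the limit is non-degenerate, \eqref{height} is also necessary.
\end{corollary}

\begin{remark}
Corollary~\ref{Cor} contains \cite[Theorem~3.6]{Xu}, with one proviso. In the notation of that paper, its Section~3.1.2 uses the property $\int_0^\infty(t\wedge n)\phi_{ij}^{(n)}(t)dt\to\sigma_i\one_{\{i=j\}}$. This has to be counted among the hypotheses, since (H1) and (H2) allow $\phi_{12}^{(n)}=n^{-2}\one_{[0,n)}$, which acts with a macroscopic delay.

Hypothesis (H1) makes $(k_n)$ relatively compact in $L^1$. With the above property and the domination in (H2), Condition~\ref{CA} holds along subsequences, with $K=V=\mathbf I$ and $L={\rm diag}(1/\sigma_i)$. By Markov's inequality, (H1) also gives \eqref{height} and the uniform integrability. The initial condition in \cite{Xu} gives Condition~\ref{CC} and (I). A random $\mu^{(n)}$ is handled by Skorokhod's representation and conditioning. The bound on the resolvents is not needed.
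\end{remark}

For a single system, the moment assumptions themselves are necessary.

\begin{theorem}\label{T4}
Consider one system \eqref{model} with $\mu=0$, unit immigration rate and $0<\sum_i\|\phi_{iI}\|_{L^1}<\infty$. Let its mean matrix be irreducible with spectral radius one. Then $\Lambda(n\cdot)/n$ converges weakly in $\mathbf D([0,\infty),\R^d)$ to a process with no almost surely vanishing component if and only if:
\begin{enumerate}
\item[(i)] $\int_0^\infty t\phi_{ij}(t)dt<\infty$ for $i,j\in\cH$;
\item[(ii)] $\int\|\phi_i(\cdot,u)\|_{L^1}^2\nu_j(du)<\infty$ for $i,j\in\cH$;
\item[(iii)] $\|S_j^1(\phi/n)\|_{nT}\inp0$ for $j\in\cD$ and $T>0$, in the standard scaling.
\end{enumerate}
The limit is then $VX$, where $X$ solves \eqref{diff} with $r=1$, $B=0$ and $X(0)=0$.
\end{theorem}

\begin{remark}
When $X$ jumps, statement (a) requires $Z^{(n)}$ and $X^{(n)}$ to make their large jumps simultaneously. In that case we do not characterize the convergence of $Z^{(n)}$ alone.
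\end{remark}

\subsection{Examples}

In these examples $\mu=0$, and $\phi$ and $\nu_j$ do not depend on $n$.

\begin{example}[The exact threshold]
Let $d=1$, $\U=[1,\infty)$, $\nu_1=\nu_I=\nu$ and $\phi(t,u)=u\one_{[0,1/u)}(t)$. Every event has total excitation one. By Theorem~\ref{T1}, the finite-dimensional distributions of $\Lambda(n\cdot)/n$ converge to those of a Feller diffusion for every $\nu$. By Theorems~\ref{T2} and \ref{T3}, convergence holds in the Skorokhod space if and only if $x^2\nu((x,\infty))\to0$ as $x\to\infty$. Here \eqref{reg} follows from this tail condition, as in Corollary~\ref{Cor}.
\end{example}

\begin{example}[Arbitrary critical matrices]\label{ExJ}
Let the mean matrix $K^0$ be any non-negative matrix of spectral radius one. Assume (i) and (ii) above, and that $\|\phi\|_{\rm TV}$ has a moment of positive order under each $\nu_j$. Assume also that $x^2\nu_j(\|\phi\|_\infty>x)\to0$ for $j\in\cH$ and $x\nu_I(\|\phi\|_\infty>x)\to0$.

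Let $h_i$ be the largest number of critical classes of $K^0$ met by a path ending at $i$, and put $h_i=1$ if this number is zero. Take $\theta_i=n^{h_i}$ and $\theta_I=1$. If $K^0_{ij}>0$, then $h_i\ge h_j$. Hence $(k_n)_{ij}=n^{h_j-h_i}\phi_{ij}$ converges to $k_{ij}=\phi_{ij}\one_{\{h_i=h_j\}}$, which is admissible. Condition~\ref{CA} holds with $B=L\,(K^0_{ij}\one_{\{h_i=h_j+1\}})_{i,j}$.

For $j\in\cH$ we have $|f|\le|\phi|/\theta_j$ under $\nu_j$. This gives Condition~\ref{CB} with $\Pi_j=0$, and with $\Gamma_j=0$ when $h_j\ge2$. It also gives (J) and \eqref{reg}, as in Corollary~\ref{Cor}. Therefore
\[
\big(n^{-h_i}\Lambda_i(n\cdot)\big)_{i\in\cH}\tod VX\quad\text{in }\mathbf D([0,\infty),\R^d).
\]
The components of $X$ at level one are independent Feller diffusions with immigration. Each other component is the time integral of a linear combination of the components one level below. For Galton--Watson analogues, see \cite{BB,FN}.
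\end{example}

\begin{example}[Stable marks]
Let $d=1$ and $\phi(t,u)=u\chi(t)$, where $\chi$ is a c\`adl\`ag probability density with finite mean $\sigma$. Let $\nu_1=\nu_I$ have mean one and tail $\nu_1((x,\infty))\sim x^{-\alpha}$, with $1<\alpha<2$. Take $\theta_1=n^{1/(\alpha-1)}$ and $\theta_I=\theta_1/n$.

Theorem~\ref{T1} applies with $\Pi_1(dy)=\alpha y^{-1-\alpha}dy$. So for every $\chi$ the intensity converges to a stable CBI-process in finite-dimensional distributions. Since $f^\circ=u(\chi-\bar\chi/\sigma)/\theta_1$, property (J) forces $\chi=\bar\chi/\sigma$, and then $f^\circ=0$. Hence (a) holds if and only if $\chi$ is exponential.
\end{example}

\begin{example}[A smooth kernel without a diffusion approximation]\label{ExS}
For $l\ge1$ choose a dense open set $O_l\subset(l,l+1)$ of measure at most $e^{-l^2}/8$. Finite intersections of dense open sets are dense. So for any $s_1,\dots,s_l\in[0,1/2]$ there is $t\in(l+1/2,l+1)$ with all $t-s_q\in O_l$. By compactness of $[0,1/2]^l$, some compact $F_l\subset O_l$ has the same property. Let $\phi$ be a smooth probability density with $\phi\le4$, equal to $4$ on each $F_l$ and vanishing outside $[0,1]\cup\bigcup_lO_l$. It has all exponential moments.

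With probability tending to one, a Poisson process of rate $n$ has between $n/3$ and $n$ points $s_q$ in $[0,1/2]$. Then $n^{-1}\sum_q\phi(t-s_q)\ge4/3$ for some $t\le n+1$, while the mean of the full shot noise is at most one. So (iii) fails for this unmarked kernel, and $\Lambda(n\cdot)/n$ does not converge in the Skorokhod space. Here $1+\Lambda$ is the intensity of a classical critical Hawkes process. Thus a finite first moment alone does not give Skorokhod convergence of the intensity, although a result of \cite{HX24} is quoted in that form in \cite[Section~2]{CMR}.
\end{example}

\section{Proofs}

\subsection{Auxiliary estimates}

In this subsection Conditions~\ref{CA} and \ref{CB} are in force, together with Condition~\ref{CC} wherever $g$ appears. We fix $T>0$ and take $n$ large.

\begin{lemma}\label{Lmean}
If $y,h$ are non-negative, locally integrable and $y\le h+k_n*y$, then $n^{-1}\int_0^{nT}|y|\,dt\le C\int_0^{nT}|h|\,dt$. In particular, $\E|A^{(n)}(T)|\le C$.
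\end{lemma}

\begin{proof}
Let $0\le w\le Kw$. Then $K^lw$ increases to a vector $Vx\ge w$ with $LVx=Lw$. If $L\Sigma w=0$, then $Lw=LKw=0$, so $x=0$ and $w=0$. By compactness there is $c_0>0$ with $|L\Sigma w|\ge c_0|w|$ for all such $w$.

Fix $\beta>|B|/c_0$ and put $\hat K_n=\int_0^\infty e^{-\beta t/n}k_n(t)dt$. Condition~\ref{CA} gives $\hat K_n\to K$ and $nL(\mathbf I-\hat K_n)\to\beta L\Sigma-B$. We claim that for vectors $w,e\ge0$, the inequality $w\le\hat K_nw+e/n$ implies $|w|\le C|e|$. Otherwise, along a subsequence, there are solutions with $|w_n|=1$, $w_n\to w$ and $e_n\to0$. Then $w\le Kw$ and $\beta L\Sigma w\le Bw$, contradicting the choice of $\beta$.

Apply the claim to $w=n^{-1}\int_0^{nT}e^{-\beta t/n}y\,dt$ and $e=\int_0^{nT}h\,dt$. The last assertion follows by taking expectations in \eqref{e1}.
\end{proof}

Suppose that $|q(u)|\le|m(u)|$ and that $\rho\le\rho'$ are predictable. Put $\omega=n^{-1}\E\int_0^{nT}(\rho'-\rho)ds$. Use Doob's inequality on $\{|m|\le1\}$ and a first moment bound on $\{|m|>1\}$. By \eqref{marks},
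\begin{equation}\label{doob}
\E\|S_j^{\rho'}(q)-S_j^\rho(q)\|_{nT}\le C(\omega+\sqrt\omega).
\end{equation}
With \eqref{e3} and Lemma~\ref{Lmean}, this gives
\begin{equation}\label{supX}
\E\|X^{(n)}\|_T\le C .
\end{equation}

\begin{lemma}\label{Lwiener}
There are finite matrix-valued signed measures $\alpha_1,\alpha_2$ on $\R_+$ such that every locally bounded measurable $y:\R_+\to\R^d$ satisfies
\[
y=\alpha_1*(y-k*y)+\alpha_2*(L\bar k*y).
\]
\end{lemma}

\begin{proof}
The characters of the convolution algebra $\mathbb C\delta_0\oplus L^1(\R_+)$ are the Laplace transforms at points $z$ with ${\rm Re}\,z\ge0$, and the coefficient of $\delta_0$; see \cite{GRS}. Let $\mathcal G$ be the $(d+r)\times d$ matrix over this algebra with blocks $\delta_0\mathbf I-k$ and $L\bar k$. We check that each character maps $\mathcal G$ to a matrix of rank $d$.

This is clear for the coefficient of $\delta_0$. For $z\ne0$ we have $|\hat k_{ij}(z)|<K_{ij}$ whenever $K_{ij}>0$, so $\hat k(z)$ has spectral radius less than one. For $z=0$, the kernel of $\mathbf I-K$ is the range of $V$, on which $L\Sigma$ is injective.

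So the $d\times d$ minors of $\mathcal G$ lie in no common maximal ideal, and they generate the whole algebra. By Cramer's rule, each minor times $\mathbf I$ is a left multiple of $\mathcal G$. Hence $\mathcal G$ has a left inverse, whose real part is $(\alpha_1,\alpha_2)$.
\end{proof}

We shall apply this lemma to $D=\lambda-VY$. The matrix $p(t)=\int_t^\infty L\bar k(s)V\,ds$ decreases from $\mathbf I$ to $0$. Put
\[
f^\bullet(t,u)=\int_t^\infty Lf^\circ(s,u)ds=L\bar f(t,u)-p(t)Lm(u),\qquad g^\bullet=L\bar g-pL\bar g(0).
\]

\begin{lemma}\label{Lid}
There are deterministic functions $\varepsilon_n\ge0$ with $\int_0^{nT}\varepsilon_n\,dt\to0$ such that
\begin{equation}\label{id}
D-k*D=g^\circ+\cE(f^\circ)+R_1,\qquad L\bar k*D=-g^\bullet-\cE(f^\bullet)+R_2,
\end{equation}
where $|R_1|+|R_2|\le\varepsilon_n*(1+|\lambda|)$.
\end{lemma}

\begin{proof}
By \eqref{e3}, $dY=b\,dt+d\cE(Lm)$ with $b=(B_n\lambda+La_n)/n$. Pathwise integration by parts gives
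\begin{align*}
VY-k*VY&=\bar kVY(0)+\bar kV*b+\cE(\bar kVLm),\\
Y-L\bar k*VY&=pY(0)+p*b+\cE(pLm).
\end{align*}
Combine the first line with \eqref{e1}, and the second with \eqref{e2} multiplied by $L$. This yields \eqref{id} with
\[
R_1=(k_n-k)*\lambda+k_{n,I}*1-\bar kV*b,\qquad R_2=L(\bar k-\bar k_n)*\lambda-L\bar k_{n,I}*1+p*b .
\]
The bound follows from Condition~\ref{CA}, \eqref{short} and $n^{-1}\int_0^{nT}(|\bar k|+|p|)dt\to0$.
\end{proof}

\begin{lemma}\label{Lpoint}
Assume {\rm(P)} and fix $M$. Then $\E|S_j^\rho(f^\circ,t)|+\E|S_j^\rho(f^\bullet,t)|\to0$, uniformly in $t\le nT$ and in predictable $\rho$ with $\sup_{s\le nT}\E[\rho(s)]\le M$.
\end{lemma}

\begin{proof}
If $h=h'+h''$, then
\[
\E|S_j^\rho(h,t)|\le C\Big(\int_\U\int_0^{nT}|h'|^2ds\,d\pi_j\Big)^{1/2}+C\int_\U\int_0^{nT}|h''|\,ds\,d\pi_j .
\]
For $h=f$ take $h'=f\one_{\{|f|\le\epsilon\}}$. The bound is $C\sqrt\epsilon+o(1)$.

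Next suppose that $|h|\le q(t)|m(u)|$, with $q$ bounded and vanishing at infinity. Take $h'=h\one_{\{|m|\le1\}}$. By \eqref{marks}, both integrals are at most $Cn^{-1}\int_0^{nT}q\,dt\to0$. This covers $\bar kVLm$, $pLm$ and $L\bar f\one_{\{t\le H\}}$.

For the remaining kernel $L\bar f\one_{\{t>H\}}$, take $h'=0$ and use \eqref{short}.
\end{proof}

The next lemma reduces both noise terms in \eqref{id} to one small non-negative kernel.

\begin{lemma}\label{Lred}
Assume {\rm(J)}. There are sets $\U_n\subset\U$ such that $f^\flat=f\one_{\U_n}$ satisfies $\sup_u\|f^\flat(\cdot,u)\|_{nT}\to0$, and
\[
\|S_j^{\rho}(f^\circ-f^\flat)\|_{nT}+\|S_j^{\rho}(f^\bullet)\|_{nT}\inp0
\]
for each $j\in\cD$ and every uniformly bounded sequence of predictable processes $\rho$.
\end{lemma}

\begin{proof}
Since $f^\bullet(0,u)=0$, we have $|f^\bullet(t,u)|\le CH\|f^\circ(\cdot,u)\|_H$ for $t\le H$. For $t>H$,
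\[
-p(H)Lm\le f^\bullet(t,\cdot)\le L\bar f(H,\cdot)=f^\bullet(H,\cdot)+p(H)Lm .
\]
The same argument applies to $g$. Hence
\begin{equation}\label{sch}
\|f^\bullet\|_\infty\le C\big(H\|f^\circ\|_H+|p(H)||m|\big),\qquad \|g^\bullet\|_\infty\le C\big(H\|g^\circ\|_H+|p(H)|\big).
\end{equation}

Choose $\delta_n\to0$ with $n\pi_j(\|f^\circ\|_{nT}>\delta_n)\to0$ for all $j$, and take $H=\delta_n^{-1/2}\wedge nT$ in \eqref{sch}. We obtain $\eta_n\to0$ such that
\[
\|f^\circ\|_{nT}+\|f^\bullet\|_{nT}\le\eta_n^4(1+|m|)\quad\text{on }\{\|f^\circ\|_{nT}\le\delta_n\}.
\]
Let $\U_n=\{\|f^\circ\|_{nT}\le\delta_n,\ |m|\le\eta_n\}$. Then $\|f^\flat\|_{nT}\le\delta_n+C\eta_n$. We treat three classes of marks separately.

\emph{Exceptional marks:} $\|f^\circ\|_{nT}>\delta_n$ or $|m|>1/\eta_n$. This set has $\pi_j$-measure $o(1/n)$, so with probability tending to one no such mark occurs. The compensators are bounded by $Cn$ times the $\pi_j$-integral of $|m|$ over the set. This tends to zero by \eqref{marks}.

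\emph{Other marks outside $\U_n$.} Their expected number is at most $C\eta_n^{-2}$, and each contributes at most $2\eta_n^3$. So their contribution, including the compensator, has expected supremum at most $C\eta_n$.

\emph{Marks in $\U_n$.} Here $f^\circ-f^\flat=-\bar kVLm$ and $f^\bullet=L\bar f-pLm$. Each coordinate $h$ of $\bar kVLm$, $L\bar f$ or $pLm$ is non-negative, non-increasing in $t$ and at most $C|m|$. The integral $\int_{\U_n}\int_0^{nT}h^2dt\,d\pi_j$ is at most $C\eta_n$ for $L\bar f$, by \eqref{short}. For the other two kernels it is at most $Cn^{-1}\int_0^{nT}(|\bar k|+|p|)dt$. Lemmas~\ref{Amono} and \ref{Acomp} complete the proof.
\end{proof}

\subsection{Proof for Theorem~\ref{T1}}\label{PT1}

\emph{Step 1: existence of $X$.} Let $V_{jc}>0$ and $c'\ne c$. Then $L_{c'j}=0$, so $n\int(Lm)_{c'}d\pi_j=(B_n)_{c'j}\to B_{c'j}$. Condition~\ref{CB} now gives $(L\Gamma_jL^\top)_{c'c'}=0$ and $\int(Ly)_{c'}\Pi_j(dy)\le B_{c'j}$. Likewise $\Gamma_I=0$ and $\int y\,\Pi_I(dy)\le a$.

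These are the admissibility conditions for an affine process on $\R_+^r$, and the large jumps have finite mean. By \cite[Theorem~2.7 and Lemma~9.2]{DFS}, the equation for $v$ has a global solution in $\R_+^r$, and \eqref{cbi} defines a conservative Feller process.

\emph{Step 2: integrated collapse.} Let $G(t,u)=\int_0^t\bar f(s,u)ds\le t\,m(u)$. Then
\[
\int_0^tQ(ns)ds=\int_0^t\bar g(ns)ds+\frac1n\sum_{j\in\cD}\int_0^{nt}\!\int_\U G(nt-s,u)N_j(ds,du).
\]
The first term tends to zero. In the second, replace $G(nt-s,u)$ by $G(H,u)$. Distinguish $nt-s>H$ from $nt-s\le H$ and use Lemma~\ref{Lmean}. The $L^1([0,T]\times\Omega)$-norm of the error is then at most
\[
C\int_H^{nT}\big(|\bar k_n|+|\bar k_{n,I}|\big)ds+CH/n .
\]
After the replacement, the second term equals
\[
\Big(\int_0^H\bar k_n\,ds\Big)A^{(n)}(t)+t\int_0^H\bar k_{n,I}\,ds+\frac1n\cE(G(H,\cdot),nt).
\]
By \eqref{doob}, the last summand has expected supremum at most $CH/n$. Letting $n\to\infty$ and then $H\to\infty$, we find
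\begin{equation}\label{intQ}
\E\int_0^T\Big|\int_0^tQ(ns)ds-\Sigma A^{(n)}(t)\Big|dt\to0 .
\end{equation}

Since $T$ is arbitrary, it follows that $\E\int_0^T|Q(ns)|ds\le C$. Dividing \eqref{e3} by $n$ gives $\E\int_0^T|(K-\mathbf I)A^{(n)}|dt\to0$. The matrix $\mathbf I-VL\Sigma$ vanishes on the kernel of $K-\mathbf I$, so $|(\mathbf I-VL\Sigma)w|\le C|(K-\mathbf I)w|$ for all $w$. With \eqref{intQ}, this shows that $A^{(n)}-\int_0^\cdot VX^{(n)}ds\to0$ in $L^1([0,T]\times\Omega)$.

The first of these two processes is non-decreasing. The second has a tight Lipschitz constant by \eqref{supX}. Therefore
\begin{equation}\label{intcol}
\Big\|A^{(n)}-\int_0^\cdot VX^{(n)}(s)ds\Big\|_T\inp0,
\end{equation}
and $(A^{(n)})$ is $C$-tight.

\emph{Step 3: tightness and identification.} We have
\[
X^{(n)}(t)=X^{(n)}(0)+B_nA^{(n)}(t)+tLa_n+\cE(Lm,nt).
\]
Split the martingale according to whether $|m|\le1$. Consider the predictable bracket of the first part and the compensator of the variation of the second. By \eqref{marks}, their increments are bounded by those of $C(t+|A^{(n)}(t)|)$. Lenglart's inequality and Aldous' criterion \cite[I.3.30 and VI.4.5]{JS} show that $(X^{(n)})$ is tight.

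Let $b_j^{(n)}$ be defined as $b_j$, using $B_n$ and $a_n$. Put
\[
\varphi_j^{(n)}(z)=-\langle z,b_j^{(n)}\rangle+n\int\big(e^{-\langle z,Lm\rangle}-1+\langle z,Lm\rangle\big)d\pi_j .
\]
Then $\varphi_j^{(n)}(z)\to\varphi_j(z)$. By It\^o's formula,
\begin{equation}\label{mp}
e^{-\langle z,X^{(n)}(t)\rangle}-\int_0^te^{-\langle z,X^{(n)}(s)\rangle}\Big(\sum_{j\in\cH}\varphi_j^{(n)}(z)\,dA_j^{(n)}(s)+\varphi_I^{(n)}(z)\,ds\Big)
\end{equation}
is a martingale with jumps bounded by one.

Let $X'$ be a limit point of $(X^{(n)})$. By \eqref{intcol} and \cite[IX.1.17]{JS}, the process \eqref{mp} with $X'$, $\varphi_j$ and $VX'ds$ in place of $X^{(n)}$, $\varphi_j^{(n)}$ and $dA^{(n)}$ is a local martingale. It is a martingale by \eqref{supX} and Fatou's lemma. Integration by parts \cite[Lemma~4.3.4]{EK} shows that
\[
\exp\Big\{-\langle v(t-s),X'(s)\rangle+\int_0^{t-s}\varphi_I(v(w))dw\Big\},\qquad s\le t,
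\]
is a martingale. So $X'$ is Markov with transition law \eqref{cbi}, which proves (1).

\emph{Step 4: proof of (2).} The function $\E[\lambda]$ is locally bounded because $g$ is bounded. Take expectations in \eqref{id}, and use Lemma~\ref{Lwiener} and \eqref{supX}. This gives $\|\E[\lambda]\|_{nT}\le C+o(1)\|\E[\lambda]\|_{nT}$, so $\|\E[\lambda]\|_{nT}\le C$.

By Lemmas~\ref{Lid} and \ref{Lpoint}, the noise terms and remainders in \eqref{id} now tend to zero in $L^1(\Omega)$, uniformly on $[0,nT]$. The functions $g^\circ$ and $g^\bullet$ are uniformly bounded and tend to zero uniformly on $[n\epsilon,nT]$. Since $\alpha_1$ and $\alpha_2$ are finite, Lemma~\ref{Lwiener} gives $\E|D(nt)|\to0$ for $t>0$. \qed

\subsection{Proof for Theorem~\ref{T2}}

Theorem~\ref{T1} shows that (b) implies (a). Conversely, (a) implies that $Z^{(n)}-VX^{(n)}\tod0$, which is (b).

Suppose that $X$ is continuous and that $Z^{(n)}$ converges weakly. By Theorem~\ref{T1}, the limit has the law of $VX$. So $Z^{(n)}-VX^{(n)}$ is $C$-tight, and \eqref{intcol} gives (b).

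\subsubsection{Sufficiency}

Assume (c). We first prove (J). If it fails, then along a subsequence Lemma~\ref{Ains} applies with $\mathbb B_n=\{\|f^\circ\|_{nT}>\epsilon\}$, $t_1=0$ and $t_2=\delta=1$. Inserting the point changes $S_j^1(f^\circ)$ by $f^\circ(\cdot-s_0,u_0)$, whose norm on $[0,n(T+1)]$ exceeds $\epsilon$. But both versions of $S_j^1(f^\circ)$ tend to zero uniformly there in probability. This is a contradiction.

Lemma~\ref{Lred} now gives $\|S_j^1(f^\flat)\|_{nT}\inp0$. By Lemma~\ref{Aconc}, this convergence holds in mean. By Lemma~\ref{Acomp}, it remains true for $S_j^\rho(f^\flat)$ with $\rho(s)=\lambda_j(s-)\wedge M$.

Let $M\ge1$ and $\tau=\inf\{t:|\lambda(t)|>M\}\wedge nT$. A second use of Lemma~\ref{Lred} gives
\[
\|\cE(f^\circ)\|_\tau+\|\cE(f^\bullet)\|_\tau\inp0 .
\]
Moreover, $\|g^\bullet\|_\infty\to0$ by (I) and \eqref{sch}, and $\|R_1\|_\tau+\|R_2\|_\tau\to0$. Lemmas~\ref{Lwiener} and \ref{Lid} yield $\|D\|_\tau\inp0$.

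On $\{\tau<nT\}$ we have $|VY(\tau)|\ge M-\|D\|_\tau$. So $\limsup_n\PP(\tau<nT)\le C/M$ by \eqref{supX}. Letting $M\to\infty$ proves (b).

\subsubsection{Necessity}

Assume (b) and non-degeneracy. Then $Z^{(n)}\tod VX$, so $\|\lambda\|_{nT}$ is tight. By \eqref{id},
\begin{equation}\label{nec}
\|g^\circ+\cE(f^\circ)\|_{nT}\inp0\qquad\text{for all }T.
\end{equation}
Fix $j\in\cD$. By non-degeneracy and right-continuity, there are $t_1<t_2$ and $\delta>0$ with $1/\delta\in\mathbb N$ such that the events
\[
\Omega_n=\{\lambda_j\ge\delta\text{ on }[nt_1,nt_2]\}
\]
satisfy $\liminf_n\PP(\Omega_n)>0$. For $j=I$ this is trivial.

In the first two steps we prove that $n\pi_j(\mathbb B_n)\to0$ for certain sets $\mathbb B_n$. We suppose the contrary, pass to a subsequence, and insert a point $(s_0,u_0,z_0)$ as in Lemma~\ref{Ains}. Primes refer to the system with this point. On $\Omega_n$ the point is accepted as an event. By the lemma, (b), \eqref{nec} and the tightness of $\|\lambda\|_{nT}$ also hold for the primed system. Put $T'=T+t_2$.

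\emph{Step 1: {\rm(P)} holds.} Take $\mathbb B_n=\{|m|\le n^{-1/2},\ \|f\|_{nT}>\epsilon\}$. Given the inserted point, $y=\E[\lambda'-\lambda]$ satisfies $0\le y\le f(\cdot-s_0,u_0)+k_n*y$. Lemma~\ref{Lmean} gives $n^{-1}\int_0^{nT'}|y|\,dt\le Cn^{-1/2}$.

By \eqref{e3} and \eqref{doob}, $\|Y'-Y\|_{nT'}\inp0$, and then (b) gives $\|\lambda'-\lambda\|_{nT'}\inp0$. This is impossible, because $\lambda'-\lambda\ge f(\cdot-s_0,u_0)$ on $\Omega_n$.

So $n\pi_j(\mathbb B_n)\to0$. The integral in (P) is at most $\int_{\mathbb B_n\cup\{|m|>n^{-1/2}\}}|m|\,d\pi_j$, which tends to zero by \eqref{marks}. As $j$ was arbitrary, (P) holds.

\emph{Step 2: {\rm(J)} holds.} Take $\mathbb B_n=\{\|f^\circ\|_{nT}>\epsilon\}$. By right-continuity there is a measurable $t(u)\le nT$ with $|f^\circ(t(u),u)|>\epsilon$ on $\mathbb B_n$. Put $t_0=s_0+t(u_0)$. On $\Omega_n$,
\[
\cE'(f^\circ,t_0)-\cE(f^\circ,t_0)=f^\circ(t(u_0),u_0)+\sum_{l\in\cH}\Big(S_l^{\lambda_l'(\cdot-)}(f^\circ,t_0)-S_l^{\lambda_l(\cdot-)}(f^\circ,t_0)\Big),
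\]
where the integrals on the right are taken against the original Poisson measures.

The left side tends to zero in probability by \eqref{nec}. So does the sum on the right. To see this, truncate $\lambda$ and $\lambda'$ at a large level, condition on the inserted point, and apply Lemma~\ref{Lpoint}. This contradiction proves (J).

\emph{Step 3: from Hawkes noise to Poisson noise.} Let $T>t_2$. By Lemma~\ref{Lred} and \eqref{nec},
\begin{equation}\label{nec2}
\|g^\circ+\cE(f^\flat)\|_{nT}\inp0 .
\end{equation}
Fix $i\in\cH$, $\eta>0$ and $t^*\in[0,T]$, and let $\rho^0=\delta\one_{(nt_1,nt_2]}$. For $y\in\R_+^d$ and $w,M>0$, put $O=\{s:|s/n-t^*|<2w\}$. Define $\rho_I^\pm=1$ and, for $l\in\cH$,
\[
\rho_l^-=\max\big\{\one_{\{l=j\}}\rho^0,\ (y_l-\eta)^+\one_O\big\},\qquad \rho_l^+=(y_l+\eta)\one_O+M\one_{O^c}.
\]
Almost surely, $X$ is locally bounded and continuous at $t^*$. By a countable covering, we can therefore choose $y,w,M$ so that
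\[
\liminf_n\PP\big(\rho_l^-\le\lambda_l\le\rho_l^+\text{ on }[0,nT]\text{ for all }l\big)>0 .
\]

Let $J_n=\{t\in[0,nT]:|t/n-t^*|\le w\}$. For $t\in J_n$ we have $|k_n*(\rho^+-\rho^-)(t)|\le2|K|\eta+o(1)$. Since $f^\flat\ge0$, on the above event and for $t\in J_n$,
\[
\sum_{l\in\cD}S_l^{\rho_l^-}(f_i^\flat,t)-2|K|\eta-o(1)\le\cE(f_i^\flat,t)\le\sum_{l\in\cD}S_l^{\rho_l^+}(f_i^\flat,t)+2|K|\eta+o(1).
\]
By \eqref{nec2}, each of the two variables
\[
\sup_{J_n}\Big(g_i^\circ+\sum_{l\in\cD}S_l^{\rho_l^-}(f_i^\flat)\Big),\qquad \sup_{J_n}\Big(-g_i^\circ-\sum_{l\in\cD}S_l^{\rho_l^+}(f_i^\flat)\Big)
\]
is at most $3|K|\eta$ with probability bounded away from zero. By Lemma~\ref{Aconc}, their means are at most $3|K|\eta+o(1)$.

Since $\rho^0\le\rho_j^\pm$, both sums are $S_j^{\rho^0}(f_i^\flat)$ plus an independent centered process. Jensen's inequality gives, for both signs,
\[
\sup_{J_n}(\pm g_i^\circ)\le\E\Big[\sup_{J_n}\pm\big(g_i^\circ+S_j^{\rho^0}(f_i^\flat)\big)\Big]\le3|K|\eta+o(1).
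\]
By Lemma~\ref{Aconc} again, $\sup_{J_n}|g_i^\circ+S_j^{\rho^0}(f_i^\flat)|\le4|K|\eta$ with probability tending to one.

Finitely many of the intervals $(t^*-w,t^*+w)$ cover $[0,T]$, and $\eta$ is arbitrary. Hence (I) holds and $\|S_j^{\rho^0}(f^\flat)\|_{nT}\inp0$. By Lemma~\ref{Lred}, $\|S_j^{\rho^0}(f^\circ)\|_{nT}\inp0$ for every $T$.

Finally, tile the $(s,z)$-strip $(0,\infty)\times(0,1]$ by translates of $(nt_1,nt_2]\times(0,\delta]$. On $[0,nT]$, this writes $S_j^1(f^\circ)$ as a sum of a fixed number of processes, each distributed as a time shift of $S_j^{\rho^0}(f^\circ)$. This proves (U). \qed

\subsection{Proofs for Theorem~\ref{T3} and Corollary~\ref{Cor}}

We showed above that (U) implies (J). Assume (J) and \eqref{reg}. In Lemma~\ref{Lred}, we may count the marks with $\|f\|_{\rm TV}>n^{1/\gamma}$ as exceptional. It then suffices to prove $\|S_j^1(h)\|_{nT}\inp0$ for $h=f_i^\flat\one_{[0,nT]}$. As a function on $\R$, this kernel has variation at most $2n^{1/\gamma}$. By \eqref{reg}, $\iint h^2dt\,d\pi_j\le Cn^{-\gamma}$.

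Let $\Delta=n^{-1-2/\gamma}$. Let $h^+(t,u)$ and $h^-(t,u)$ be the supremum and infimum of $h(\cdot,u)$ on $[t,t+\Delta]$. Then
\[
\iint(h^+-h^-)\,dt\,d\pi_j\le2\Delta n^{1/\gamma}\theta_j\le2/n,\qquad \iint(h^\pm)^2dt\,d\pi_j\le Cn^{-\gamma}.
\]
For $t\in[l\Delta,(l+1)\Delta]$ it follows that $|S_j^1(h,t)|\le\max_\pm|\zeta_l^\pm|+2/n$. Here $\zeta_l^\pm$ is the integral of $h^\pm(l\Delta-s,u)\one_{\{z\le1\}}$ against $\tilde N_{0,j}$.

Bennett's inequality states that a compensated Poisson integral $\zeta$, with integrand bounded by $b$ and variance at most $v$, satisfies $\PP(|\zeta|>\epsilon)\le2(ev/(b\epsilon))^{\epsilon/b}$. Any fixed $b>0$ bounds $h^\pm$ for large $n$. So $\PP(|\zeta_l^\pm|>\epsilon)$ decays faster than every power of $n$, uniformly in $l$. A union bound over $l\le nT/\Delta$ proves (U).

Suppose that all $\Pi_j$ vanish. Then $n\pi_j(|m|>\eta_n)\to0$ for some $\eta_n\to0$, so $f$ may replace $f^\circ$ in (J). The arguments for the first and third classes of marks in Lemma~\ref{Lred} give $\|S_j^1(\bar kVLm)\|_{nT}\inp0$. So $f$ may also replace $f^\circ$ in (U). This proves Theorem~\ref{T3}.

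In Corollary~\ref{Cor} we have $m=\xi/n$. Condition~\ref{CB} holds with $\Pi_j=0$, and (J) becomes \eqref{height}. For $j\in\cH$ and $\gamma\le1/2$, the Cauchy--Schwarz and Markov inequalities bound the last integral in \eqref{reg} by
\[
C\,\nu_j^{(n)}\big(\|\phi^{(n)}\|_{\rm TV}>n^{1/2}\big)^{1/2}\le Cn^{-\kappa/4}.
\]
For $j=I$ it is at most $C/n$. Also $n\pi_j(\|f\|_{\rm TV}>n^{1/\gamma})\le Cn^{2-\kappa/\gamma}$. Thus \eqref{reg} holds for small $\gamma$, and Theorems~\ref{T2} and \ref{T3} apply. \qed

\subsection{Proof for Theorem~\ref{T4}}

Under (i) and (ii), Conditions~\ref{CA}--\ref{CC} and (I) hold with $k_n=k$, $B=0$ and $\Pi_j=0$. The limit is continuous and non-degenerate. By Theorems~\ref{T2} and \ref{T3}, convergence is then equivalent to (iii).

It remains to show that if (i) or (ii) fails for some $j$, then $A_j^{(n)}(T)\inp0$ for every $T$. In that case the $j$-th component of any limit vanishes.

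Let $L$ be a positive left Perron vector of the mean matrix, and put $X^{(n)}=LQ(n\cdot)\ge0$. By \eqref{e3}, $X^{(n)}(t)-tLa$ is a martingale. By \eqref{e2},
\[
L\Big(\int_0^n\bar k\,dt\Big)\E[A^{(n)}(T)]\le\int_0^{T+1}\E[X^{(n)}(t)]dt\le C .
\]
If (i) fails for $j$, this gives $\E[A_j^{(n)}(T)]\to0$.

Suppose that (ii) fails for $j$. Fatou's lemma gives $\varphi_j^{(n)}(1)\to\infty$. Also $\varphi_l^{(n)}(1)\ge0$ for $l\in\cH$, and $\varphi_I^{(n)}(1)\ge-La$. Taking expectations in \eqref{mp}, we get
\[
\varphi_j^{(n)}(1)\,\E\int_0^Te^{-X^{(n)}(s)}dA_j^{(n)}(s)\le TLa .
\]
Since $\|X^{(n)}\|_T$ is tight by Doob's inequality, $A_j^{(n)}(T)\inp0$. \qed

\appendix
\section{Four lemmas on Poisson integrals}

Kernels here are real-valued and c\`adl\`ag in time, and only their values on $[0,nT]$ matter.

\begin{lemma}\label{Acomp}
Let $h$ be bounded, $M\in\mathbb N$, and $0\le\rho\le M$ predictable. Then $\E\|S_j^\rho(h)\|_{nT}\le M\,\E\|S_j^1(h)\|_{nT}$.
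\end{lemma}

\begin{proof}
Fix $t_1,\dots,t_q\le nT$ and put $\xi(s,u)=(h(t_l-s,u))_{l\le q}$. Let $\Phi$ be a smooth convex function on $\R^q$ with bounded derivatives. The function
\[
F(s,x)=\E\,\Phi\Big(x+\int_s^{nT}\!\int_\U\!\int_0^M\xi\,d\tilde N_{0,j}\Big)
\]
is convex in $x$. For almost every $s$ it satisfies $\partial_sF=-M\mathcal AF$, where
\[
\mathcal AF(s,x)=\int_\U\big(F(s,x+\xi)-F(s,x)-\langle\nabla F(s,x),\xi\rangle\big)d\pi_j\ge0 .
\]
Let $W(s)$ be the integral of $\xi\one_{\{z\le\rho\}}$ against $\tilde N_{0,j}$ up to time $s$. By It\^o's formula, $F(s,W(s))$ has drift $(\rho(s)-M)\mathcal AF\le0$. Hence $\E\,\Phi(W(nT))\le F(0,0)$.

Approximate the maximum norm by such functions $\Phi$, and let the $t_l$ exhaust a dense set containing $nT$. This gives $\E\|S_j^\rho(h)\|_{nT}\le\E\|S_j^M(h)\|_{nT}$. Finally, $S_j^M(h)$ is a sum of $M$ copies of $S_j^1(h)$.
\end{proof}

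\begin{lemma}\label{Amono}
Let $h=h_n\ge0$ be non-increasing on $\R_+$. Suppose that $\sup_uh(0,u)\to0$, $n\int h(0,u)^2\pi_j(du)\le C$ and $v_n:=\int_\U\int_0^{nT}h^2dt\,d\pi_j\to0$. Then $\E\|S_j^1(h)\|_{nT}\to0$.
\end{lemma}

\begin{proof}
Let $(s_q,u_q)$ be the points of $N_{0,j}$ with $s\le nT$ and $z\le1$. Put
\[
\xi_q(t)=h(t-s_q,u_q),\qquad P=\sum_qh(0,u_q)^2,\qquad R=\sup_{t\le nT}\sum_q\xi_q(t)^2\le P .
\]
Let $G(t)$ be the sum over $q$ of $h(0,u_q)$ times the variation of $\xi_q$ on $[0,t]$. Then $0\le G\le2P$ and $\sum_q(\xi_q(t)-\xi_q(t'))^2\le|G(t)-G(t')|$. So for $\epsilon\le\sqrt R$, the set $\{(\xi_q(t))_q:t\le nT\}$ is covered by $3P/\epsilon^2$ Euclidean balls of radius $\epsilon$. This set contains $0$ and lies in the ball of radius $\sqrt R$.

Symmetrize, and apply Dudley's entropy bound for Rademacher sums \cite[Chapter~13]{BLM}. Since $\sqrt{\log x}\le Cx^{1/4}$ for $x\ge1$,
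\[
\E\|S_j^1(h)\|_{nT}\le C\,\E\int_0^{\sqrt R}(P/\epsilon^2)^{1/4}d\epsilon\le C\big(\E[P]\,\E[R]\big)^{1/4}.
\]
Applied to $h^2$, this gives $\E\|S_j^1(h^2)\|_{nT}\le C(n\int h(0,u)^4\pi_j(du))^{1/2}\to0$. Hence $\E[R]\le v_n+o(1)$, while $\E[P]\le C$.
\end{proof}

\begin{lemma}\label{Aconc}
Let $0\le h_n\le\beta_n\to0$, with $\int_\U\int_0^{nT}h_n\,dt\,d\pi_l\le C$ for all $l$. Let $\rho_l$ be deterministic and uniformly bounded, and let $c_n\ge-C$ be deterministic and c\`adl\`ag. For closed intervals $J_n\subset[0,nT]$ and either sign, put
\[
F_n=\sup_{t\in J_n}\pm\Big(c_n(t)+\sum_{l\in\cD}S_l^{\rho_l}(h_n,t)\Big).
\]
If $\liminf_n\PP(F_n\le y)>0$, then $\limsup_n\E[F_n]\le y$. If $\limsup_n\E[F_n]\le y$, then $\PP(F_n>y+\epsilon)\to0$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Write the sum as $N(h_t)-\E[N(h_t)]$, where $N$ is a Poisson process with finite intensity $\varpi$. The Poincar\'e inequality and the Mecke formula \cite[Theorems~18.7 and 4.1]{LP} give
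\[
{\rm Var}(F_n)\le\E\int\big(F_n(N+\delta_x)-F_n(N)\big)^2\varpi(dx)=\E\sum_{x\in N}\big(F_n(N)-F_n(N-\delta_x)\big)^2 .
\]
Let $t$ attain the supremum for $N$, up to an error that we send to zero.

For the minus sign, $0\le F_n(N)-F_n(N+\delta_x)\le h_t(x)$. So the integral is at most $C\beta_n$. For the plus sign, $0\le F_n(N)-F_n(N-\delta_x)\le h_t(x)$. So the sum is at most $\beta_nN(h_t)\le\beta_n(F_n+C)$.

In both cases ${\rm Var}(F_n)\le C\beta_n(1+(\E[F_n])^+)$. Both claims follow from Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{Ains}
Let $0\le t_1<t_2$, $\delta>0$ and $\liminf_nn\pi_j(\mathbb B_n)>0$. Add to $N_{0,j}$ an independent point $(s_0,u_0,z_0)$, drawn from the normalized intensity on $W_n=(nt_1,nt_2]\times\mathbb B_n\times(0,\delta]$. Events whose probabilities tend to zero for the original Poisson measures also have vanishing probabilities for the enlarged ones.
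\end{lemma}

\begin{proof}
By the Mecke formula, the new law has density $N_{0,j}(W_n)/\E[N_{0,j}(W_n)]$ with respect to the old one. Its second moment $1+1/\E[N_{0,j}(W_n)]$ is bounded. Apply the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
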